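\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inv}{^{-1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Relative periodic orbits: an elementary proof]{An elementary
proof of the existence of relative periodic orbits near relative
equilibria}
\author{Claude}
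\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ginzburg and Lerman on
relative periodic orbits near a positive definite relative
equilibrium. The orbits are obtained as critical points of one
explicit function of finitely many variables, and no quotient space
is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the relative version, due to Ginzburg and
Lerman \cite{GL}, of the Weinstein-Moser theorem \cite{W1,Ms,W2} on
nonlinear normal modes. We derive it from the implicit function
theorem and the equivariant Darboux theorem.

A {\bf symmetric Hamiltonian system} $(M,\omega,\Phi,h)$ consists of a
symplectic manifold $(M,\omega)$ on which a Lie group $G$ acts
properly, an equivariant moment map $\Phi:M\to\fg^*$ for the action,
and a Hamiltonian $h\in C^\infty(M)^G$. Here is the theorem; the
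definitions follow it.

\begin{theorema}[Ginzburg-Lerman]\label{main}
Let $x$ be a positive definite relative equilibrium of a symmetric
Hamiltonian system $(M,\omega,\Phi,h)$, and let $\mu=\Phi(x)$. Then
for all sufficiently small $E>0$ the set
\[
M_E:=\{h=h(x)+E\}\cap\Phi\inv(\mu),
\]
if nonempty near $x$, contains a relative periodic orbit of $h$. More
precisely, one of the following holds:
\begin{enumerate}
\item[(a)] the orbit $G_\mu\cdot x$ is open in $\Phi\inv(\mu)$, so
that some neighborhood of $x$ meets none of the sets $M_E$, $E>0$;
\item[(b)] for all sufficiently small $E>0$ the set $M_E$ contains a
relative periodic orbit which is not a relative equilibrium, and these
orbits pass through points tending to $x$ as $E\to0$.
\end{enumerate}
\end{theorema}

The proviso in \cite{GL} reads simply ``if nonempty''. The proof given
there is local, and the proviso has to be understood locally: see
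Remark~\ref{example}. If $\Phi\inv(\mu)$ is connected the two readings
agree, since in case (a) the closed set $G_\mu\cdot x$ is then all of
$\Phi\inv(\mu)$.

We turn to the definitions. An integral curve $z(t)$ of $h$ in
$\Phi\inv(\mu)$ is a {\bf relative periodic orbit} if
$z(T)\in G_\mu\cdot z(0)$ for some $T>0$; here $G_\mu$ is the
coadjoint stabilizer of $\mu$. A point $x\in\Phi\inv(\mu)$ is a
{\bf relative equilibrium} if it is a critical point of
$h^\xi:=h-\langle\Phi,\xi\rangle$ for some $\xi\in\fg$. The space
$\ker d\Phi_x$ is the symplectic perpendicular of $\fg\cdot x$, and by
equivariance the kernel of $\omega$ on it is $\fg_\mu\cdot x$. Thus
the {\em symplectic slice}
\[
V:=\ker d\Phi_x/(\fg_\mu\cdot x)
\]
is a symplectic representation of the compact stabilizer $G_x$. The
derivatives of $h^\xi$ along the action are components of $\Phi$, so
the restriction of the Hessian $d^2h^\xi(x)$ to $\ker d\Phi_x$
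descends to $V$. The relative equilibrium is {\bf positive definite}
if, for some $\xi$, the resulting form on $V$ is positive definite.\\

When $G_\mu$ acts freely, Theorem~\ref{main} follows from Weinstein's
theorem \cite{W1} on the manifold $\Phi\inv(\mu)/G_\mu$. The
difficulty is that this quotient is in general singular. Lerman and
Tokieda \cite{LT} studied the case where $G_\mu$ is a torus, and
Ortega \cite{Or} obtained counts of orbits under conditions on the
higher order terms of $h$. We know of two proofs that need neither
kind of hypothesis. The one in Lerman's preprint \cite{L} assumes the
coadjoint orbit of $\mu$ to be locally closed, and also bounds the
number of orbits from below, a question we do not consider. It uses
the stratification of the symplectic link, torus actions on symplectic
orbifolds and Weinstein's bifurcation theorem \cite{W2}. The one in
\cite{GL} uses the Marle-Guillemin-Sternberg normal form, singular
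symplectic and contact reduction, a theorem of Banyaga and Rukimbira
\cite{BR} and a perturbation theorem of Kerman \cite{Ke}.

We keep the plan of \cite{L,GL}: pass to the slice, remove the
isotropy, and perturb a manifold of orbits of the linearized flow. But
we carry it out before taking any quotient, and none of the results
just listed is then needed. As in those papers, the essential case is
that of a representation.

\begin{theorema}\label{linear}
Let $V$ be a symplectic representation of a compact Lie group $K$
whose homogeneous moment map $\Phi$ satisfies $\Phi\inv(0)\neq\{0\}$.
Let $h$ be a smooth invariant function near $0\in V$ with $h(0)=0$,
$dh(0)=0$ and $d^2h(0)$ positive definite. Then for all sufficiently
small $E>0$ the set $\{h=E\}\cap\Phi\inv(0)$ contains a relative
periodic orbit of $h$, and these orbits shrink to $0$ as $E\to0$.
\end{theorema}

The passage to the slice takes the following form.

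\begin{theorema}\label{slice}
In the setting of Theorem~\ref{main}, let $K=G_x$ and let $\Phi_V$ be
the homogeneous moment map of the symplectic slice $V$. There are an
invariant ball $B\subset V$ about $0$, a $K$-equivariant embedding
$\sigma:B\to M$ with $\sigma(0)=x$, and a function
$h_V\in C^\infty(B)^K$ with $h_V(0)=0$, $dh_V(0)=0$ and $d^2h_V(0)$
positive definite, such that for $B_0:=B\cap\Phi_V\inv(0)$:
\begin{enumerate}
\item $G_\mu\cdot\sigma(B_0)$ is a neighborhood of $x$ in
$\Phi\inv(\mu)$, and $h\circ\sigma=h(x)+h_V$ on $B_0$;
\item for each integral curve $y(t)$ of $h_V$ in $B_0$ there is a
curve $a(t)$ in $G_\mu$, with $a(0)=1$, such that
$a(t)\cdot\sigma(y(t))$ is an integral curve of $h$.
\end{enumerate}
\end{theorema}

Theorem~\ref{main} follows from these two. If $\Phi_V\inv(0)=\{0\}$,
then (1) gives (a). Otherwise Theorem~\ref{linear} provides relative
periodic orbits $y(t)$ of $h_V$ in $B_0$, and since $K\subset G_\mu$,
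(1) and (2) turn them into relative periodic orbits of $h$ in $M_E$.
The curve $s\mapsto\sigma(sy(0))$ lies in $\Phi\inv(\mu)$, and for
small $E$ the derivative of $h$ along it is positive at $s=1$. So
$\sigma(y(0))$ is not a relative equilibrium, and (b) holds.

Theorem~\ref{linear} will in turn be deduced from a perturbation
result.

\begin{theorema}\label{perturb}
Let $V$, $K$ and $\Phi$ be as in Theorem~\ref{linear}. Let $h_\ep$,
$\ep\in\R$, be a smooth family of invariant Hamiltonians on $V$ with
complete flows $\phi^t_\ep$, where $h_0=q$ is a positive definite
quadratic form. Suppose that the action of $K\times\R$ given by $K$
and $\phi_0^t$ is locally free on
\[
Z:=\{q=1\}\cap\Phi\inv(0),
\]
and that $Z$ contains a relative periodic orbit of $q$. Then for all
small $\ep$ the set $\{h_\ep=1\}\cap\Phi\inv(0)$ contains a relative
periodic orbit of $h_\ep$, lying in a compact set independent of
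$\ep$.
\end{theorema}

To prove it we regard Poincar\'e's generating function of the map
$k\phi_\ep^t$ as a function of $k$ and $t$ as well as of the point
$v\in V$. Varying $v$ closes the orbit, varying $t$ fixes its energy,
and varying $k$ fixes its momentum. The use of generating functions in
perturbation problems of this kind goes back to Poincar\'e and
Weinstein \cite{W0,W1}; see also Moser \cite{Ms2}. Generating families
with torus parameters acting as Lagrange multipliers were used by
Givental \cite{Gi}. Our contribution is to observe that a single such
function, with $(k,t)$ restricted to a suitable centralizer, handles
the present problem for any compact group.

\subsection*{A note on notation}

Hamiltonian vector fields are defined by $df=\omega(\cdot,X_f)$. For
$\xi\in\fg$ we put $\Phi^\xi=\langle\Phi,\xi\rangle$, and we write
$\xi\cdot y=X_{\Phi^\xi}(y)$ for the infinitesimal action. On a
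symplectic vector space the linear vector field $v\mapsto\xi v$ has
Hamiltonian $\frac12\omega(v,\xi v)$; this formula defines the
homogeneous moment map of a representation. From
Section~\ref{sec-linear} on, Lie algebras are identified with their
duals by invariant inner products.

\section{From the manifold to the slice: proof of
Theorem~\ref{slice}}

We use the equivariant Darboux theorem \cite[\S22]{GS}: {\em if a
compact group acts symplectically on a manifold $S$ and fixes a point
$x$, then there is an equivariant symplectomorphism from a
neighborhood of $0$ in $T_xS$ onto a neighborhood of $x$, taking $0$
to $x$.}

\begin{proof}[Proof of Theorem~\ref{slice}]
Choose a $K$-invariant splitting $\fg=\fk\oplus\fm$ and put
$\fn=\fm\cap\fg_\mu$, so that $\fg_\mu=\fk\oplus\fn$. The map
$\eta\mapsto\eta\cdot x$ is injective on $\fm$. Hence the
$K$-invariant set
\[
Y:=\{y\in M\mid \langle\Phi(y)-\mu,\eta\rangle=0
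\text{ for all }\eta\in\fm\}\supset\Phi\inv(\mu)
\]
is a submanifold near $x$, with $T_xY=\ker d\Phi_x$. Using the
exponential map of a $K$-invariant metric, choose a $K$-invariant
submanifold $\Sigma$ through $x$ with
$T_xM=T_x\Sigma\oplus\fn\cdot x$. Since
$\fn\cdot x=\fg_\mu\cdot x\subset T_xY$, the intersection
$S:=\Sigma\cap Y$ is transverse at $x$, and
\begin{equation}\label{split}
T_xY=T_xS\oplus\fn\cdot x .
\end{equation}
Thus $T_xS\cong V$, and $S$ is symplectic near $x$. We shrink $\Sigma$
so that the Darboux theorem gives an equivariant symplectomorphism
$\sigma:B\to S$, which we use to identify $S$ with $B$.

On $S$ the $\fm$-components of $\Phi-\mu$ are zero. Its
$\fk$-components form a moment map for $K$ that vanishes at $x$, so
they are those of $\Phi_V$. Therefore
$\Sigma\cap\Phi\inv(\mu)=B_0$. As $G_\mu\cdot\Sigma$ is a neighborhood
of $x$ in $M$, the first assertion of (1) follows.

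Let $\xi$ be as in the definition of positive definiteness. By
\eqref{split}, the function $h^\xi|_S$ has a nondegenerate minimum at
$x$. Up to a constant it equals $h|_S-\Phi_V^{\xi'}$, where $\xi'$ is
the $\fk$-component of $\xi$. Averaging over $K$, we obtain an
invariant function
\[
h_V=h|_S-h(x)-\Phi_V^{\bar\xi},\qquad \bar\xi\in\fk,
\]
with a nondegenerate minimum at $0$. This completes the proof of (1).

Let $y\in B_0$. Both $G_\mu$ and the flow of $h$ preserve
$\Phi\inv(\mu)$, so $\fn\cdot y$ and $X_h(y)$ lie in $T_yY$. If $B$ is
small, then $T_yY=T_yS\oplus\fn\cdot y$ by \eqref{split} and
continuity. Write $X_h(y)=u+\eta\cdot y$ accordingly. Since
$\Phi^\eta$ is constant on $S$, the vector $\eta\cdot y$ is
$\omega$-orthogonal to $T_yS$. Hence $u=X_{h|_S}(y)$, and
\[
X_h(y)=X_{h_V}(y)+(\bar\xi+\eta)\cdot y .
\]
Along an integral curve $y(t)$ of $h_V$ in $B_0$ the element
$\eta=\eta(t)\in\fn$ is smooth in $t$. Let $a(t)\in G_\mu$ solve
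$a\inv\dot a=\bar\xi+\eta(t)$ with $a(0)=1$. Then
$\frac{d}{dt}(a\cdot y)=a_*X_h(y)=X_h(a\cdot y)$, which proves (2).
\end{proof}

\begin{remark}\label{example}
In case (a) of Theorem~\ref{main}, the set $M_E$ may have points far
from $x$ and yet contain no relative periodic orbit, even if $M$ is
connected. Let $I_j=|z_j|^2/2$ and $\theta_j=\arg z_j$ on $\C^2$, and
let $D\subset\R^2$ be the union of $\{I_1>0,\ I_2>0\}$ and
$\{I_1>1\}$. Form $M$ by gluing the ball $\{I_1+I_2<1\}\subset\C^2$ to
$(D\times\TT^2,\sum dI_j\wedge d\theta_j)$ along
$\{I_1,I_2>0,\ I_1+I_2<1\}$. Let the circle act with moment map
$\Phi=I_1+I_2$, and put
\[
h=\Phi+\chi(I_2)\sin(\theta_1-\theta_2),
\]
where $\chi=0$ on $[0,\infty)$ and $\chi=1$ on $(-\infty,-1]$. The
origin of the ball is a positive definite relative equilibrium with
$\mu=0$. For $0<E<1$ the set
$M_E=\{I_1=-I_2>1,\ \sin(\theta_1-\theta_2)=E\}$ is nonempty, and on
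each of its trajectories the invariant function $I_1$ has constant
derivative $\pm\sqrt{1-E^2}$.
\end{remark}

\section{From a representation to a locally free action:
Theorem~\ref{perturb} implies Theorem~\ref{linear}}\label{sec-linear}

Let $q(v)=\frac12d^2h(0)(v,v)$ and write $X_q(v)=Av$. The operator $A$
is invertible, is skew with respect to $q$, and commutes with $K$.
Hence $i:=A(-A^2)^{-1/2}$ is a complex structure on $V$, compatible
with $\omega$, for which $K$ and $A$ are complex linear. We may
replace $K$ by its image in $\SP(V)$.

We first remove the isotropy, by induction on $\dim V$; passing to
fixed subspaces is a standard device, cf.\ \cite{MRS}. Suppose that
$\xi v=0$ for some nonzero $\xi\in\fk$ and some nonzero
$v\in\Phi\inv(0)$. Then $V'=\ker\xi$ is a proper complex, hence
symplectic, subspace containing $v$. The equivariant vector field
$X_h$ is tangent to $V'$, and the centralizer $K'$ of $\xi$ preserves
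$V'$. For $u\in V'$ equivariance gives $[\xi,\Phi(u)]=0$, that is,
$\Phi(u)\in\fk'$. So $\Phi|_{V'}$ is the moment map of $K'$ on $V'$,
and Theorem~\ref{linear} for $(V',K',h|_{V'})$ provides the required
orbits. We may therefore assume that $K$ acts locally freely on the
set $Z=\{q=1\}\cap\Phi\inv(0)$. This set is compact, and it is
nonempty because $\Phi\inv(0)$ is a cone.

Next we check the two hypotheses of Theorem~\ref{perturb} on $Z$; the
arguments are linear versions of ones in \cite{L,BR}. For $v\in Z$,
$\xi\in\fk$ and $\tau\in\R$ we have
\begin{equation}\label{euler}
\tfrac12\omega\bigl(v,(\xi+\tau A)v\bigr)=\Phi^\xi(v)+\tau q(v)=\tau .
\end{equation}
Thus $(\xi+\tau A)v=0$ forces $\tau=0$, and then $\xi=0$. So
$K\times\R$ acts locally freely on $Z$; equivalently, $Z$ is a regular
level of $(\Phi,q)$.

Let $v$ be a maximum point on $Z$ of $\frac12\omega(v,iv)$, a function
whose Hamiltonian vector field is $iv$. By Lagrange's rule
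\[
iv=(\xi+\tau A)v
\]
for some $\xi\in\fk$ and $\tau\in\R$, and $\tau>0$ by \eqref{euler}.
As $\xi$ and $A$ are commuting complex linear operators,
$e^{2\pi\xi}e^{2\pi\tau A}v=e^{2\pi i}v=v$. Hence $v$ lies on a
relative periodic orbit of $q$.

Finally we rescale. Using an invariant cutoff function, we may assume
that $h$ is defined on $V$ and equals $q$ outside a compact set. The
functions $h_\ep(v)=\ep^{-2}h(\ep v)$ form a smooth family with
$h_0=q$. They are proper, so their flows are complete. For $\ep>0$ the
map $v\mapsto\ep v$ takes the orbit given by Theorem~\ref{perturb} to
a relative periodic orbit of $h$ in $\{h=\ep^2\}\cap\Phi\inv(0)$. This
orbit stays within $O(\ep)$ of the origin, so the cutoff does not
affect it. Theorem~\ref{linear} follows.

\section{Perturbations of the linear flow: proof of
Theorem~\ref{perturb}}

Let $L=K\times\R$. For each $\ep$ this group acts on $V$, an element
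$g=(k,t)$ sending $v$ to
\[
w=w_\ep(v,g):=k\,\phi_\ep^t(v),
\]
and $J_\ep:=(\Phi,h_\ep-1):V\to\fl$ is an equivariant moment map for
this action. We are looking for solutions of
\begin{equation}\label{goal}
w_\ep(v,g)=v,\qquad J_\ep(v)=0,\qquad t>0 .
\end{equation}
Let $\lambda$ be the primitive of $\omega$ given by
$\lambda_v(u)=\frac12\omega(v,u)$, and define functions on $V\times L$
by
\[
\A_\ep=\int_0^t\bigl(\lambda(X_{h_\ep})-h_\ep\bigr)(\phi_\ep^s(v))\,ds,
\qquad
F_\ep=t+\tfrac12\omega(w,v)+\A_\ep .
\]
Using left translations, we write tangent vectors to $V\times L$ as
pairs $(u,\zeta)\in V\times\fl$. We need two lemmas, of which the
second is classical.

\begin{lemma}\label{gen}
If $\dot w$ denotes the derivative of $w$ in the direction
$(u,\zeta)$, then
\begin{equation}\label{dF}
dF_\ep(u,\zeta)=\tfrac12\omega(w-v,\dot w+u)
-\langle J_\ep(v),\zeta\rangle .
\end{equation}
\end{lemma}

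\begin{proof}
We drop the index $\ep$ and write $\zeta=(\xi,\tau)$. We claim that
\[
d\A(u,\zeta)=\lambda_w(\dot w)-\lambda_v(u)-\Phi^\xi(v)-\tau h(v).
\]
It suffices to check this for $u$, $\xi$ and $\tau$ separately. For
$u$ it follows by integrating Cartan's formula
$\mathcal{L}_{X_h}\lambda=d(\lambda(X_h)-h)$, since $K$ preserves
$\lambda$. For $\xi$ both sides vanish, because
$\lambda_w(\dot w)=\Phi^\xi(\phi^t(v))=\Phi^\xi(v)$. For $\tau$ both
sides equal $\tau\,(\lambda(X_h)-h)(\phi^t(v))$. Now add the
derivative of $t+\frac12\omega(w,v)$, and use the identity
\[
\omega(\dot w,v)+\omega(w,u)+\omega(w,\dot w)-\omega(v,u)
=\omega(w-v,\dot w+u). \qedhere
\]
\end{proof}

\begin{lemma}\label{bott}
Let $f_\ep$ be a smooth family of functions on a manifold. Let $N$ be
a nonempty compact submanifold of critical points of $f_0$, with
$\ker d^2f_0(p)=T_pN$ for all $p\in N$. Then every neighborhood of $N$
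contains a critical point of $f_\ep$ for all small $\ep$.
\end{lemma}

\begin{proof}
Identify a neighborhood of $N$ with the normal bundle of $N$. On each
fiber $f_0$ has a nondegenerate critical point at the origin. By the
implicit function theorem and compactness, for small $\ep$ there is a
smooth section $s_\ep$, tending to the zero section as $\ep\to0$,
along which the fiber derivative of $f_\ep$ vanishes. If $p$ is a
maximum point of $f_\ep\circ s_\ep$, then $df_\ep$ vanishes at
$s_\ep(p)$ both along the fiber and along the section, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perturb}]
There are four steps. The notation $\gamma u$, $\zeta u$, for
$\gamma\in L$ and $\zeta\in\fl$, always refers to the linear action
corresponding to $\ep=0$.

1. By hypothesis some $\gamma=(k_0,T)\in L$ with $T>0$ fixes a point
of $Z$. Replacing $\gamma$ by $\gamma^{2^m}$, we may assume that
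$\gamma+1$ is invertible on $V$: an eigenvalue $\nu$ of $\gamma$
satisfies $\nu^{2^m}=-1$ for at most one $m$. Let $W=\ker(\gamma-1)$.
Since $\gamma$ preserves both $q$ and $\omega$,
\begin{equation}\label{W}
V=W\oplus\im(\gamma-1),
\end{equation}
and the summands are $\omega$-orthogonal. In particular $W$ is
symplectic. Let $C$ be the centralizer of $\gamma$ in $L$, with Lie
algebra $\fc=\ker(\Ad_\gamma-1)$. Then $C$ preserves $W$, and
$J_0(W)\subset\fc$ by equivariance. Put
\[
f_\ep:=F_\ep|_{V\times C},\qquad N:=Z\cap W .
\]

2. The nonempty compact set $N$ is a regular zero level of
$J_0|_W:W\to\fc$.

Indeed, let $v\in N$, and let $\zeta\in\fc$ be orthogonal to
$(dJ_0)_v(W)$. This says that $\omega(u,\zeta v)=0$ for all $u\in W$.
Since $\zeta v$ lies in the symplectic space $W$, it is zero, and
$\zeta=0$ by local freeness. Thus $N$ is a manifold, and
\[
T_vN=\{u\in W\mid (dJ_0)_v(u)\perp\fc\}.
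\]

3. The function $f_0$ and the submanifold $N\times\{\gamma\}$ satisfy
the hypotheses of Lemma~\ref{bott}.

At a point $(v,\gamma)$ with $v\in N$, both $w-v$ and $J_0(v)$ vanish,
so the point is critical by \eqref{dF}. For $\zeta\in\fc$ we have
$\dot w=\gamma(u+\zeta v)=\gamma u+\zeta v$ there. Differentiating
\eqref{dF}, we find that the value of the Hessian on $(u,\zeta)$ and
$(u',\zeta')$ is
\[
\tfrac12\omega\bigl((\gamma-1)u+\zeta v,\;(\gamma+1)u'+\zeta'v\bigr)
-\langle (dJ_0)_v(u),\zeta'\rangle .
\]
Let $(u,\zeta)$ be in its kernel. Taking $\zeta'=0$ and using the
invertibility of $\gamma+1$, we get $(\gamma-1)u+\zeta v=0$. By
\eqref{W} the two terms vanish separately, so $u\in W$ and $\zeta=0$.
Letting $\zeta'$ vary then gives $(dJ_0)_v(u)\perp\fc$, that is,
$u\in T_vN$. Conversely, vectors tangent to a manifold of critical
points always lie in the kernel of the Hessian.

4. Choose a compact neighborhood $P$ of $N\times\{\gamma\}$ in
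$V\times C$ such that, for $(v,g)\in P$ and all small $\ep$,
\[
t>0,\qquad \partial_vw_\ep+1\text{ is invertible},\qquad
\Ad_g-1\text{ is injective on }\fc^\perp .
\]
This is possible because these conditions are open and hold when
$g=\gamma$ and $\ep=0$. By Lemma~\ref{bott}, for small $\ep$ the
function $f_\ep$ has a critical point $(v,g)\in P$. Formula \eqref{dF}
with $\zeta=0$ gives $w=v$. The same formula with $\zeta\in\fc$ then
gives $J_\ep(v)\in\fc^\perp$. But
$\Ad_gJ_\ep(v)=J_\ep(w)=J_\ep(v)$, and therefore $J_\ep(v)=0$.

Thus $(v,g)$ solves \eqref{goal}. The orbit of $h_\ep$ through $v$ is
contained in $K\cdot\{\phi_\ep^s(v)\mid 0\le s\le t\}$, which is
bounded independently of $\ep$ because $P$ is compact.
\end{proof}

\end{document}
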